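\documentclass[reqno]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\TT{\mathsf{T}}
\def\HH{\mathsf{H}}
\def\id{\mathsf{id}}
\def\dom{\mathsf{dom}}
\def\cod{\mathsf{cod}}
\def\Sq{\mathsf{Sq}}
\def\Sl{\mathsf{Sl}}
\def\Cat{\mathsf{Cat}}
\def\Cnr{\mathsf{Cnr}}
\def\Span{\mathsf{Span}}
\def\Poly{\mathsf{Poly}}
\def\KK{\mathsf{HKl}_{\mathsf{T}}(\mathcal{E})}
\def\dg{\mathord{\dagger}}
\def\then{\mathbin{;}}
\def\To{\Rightarrow}

\title{Corners from a Rectangle}
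\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Buckley and Garner have shown that the double categories of
  $\TT$-spans and of polynomials are composites of distributive laws
  arising from co-crossed double categories, and have characterised
  cartesian monads and B\'enabou's calibrations in these terms. We
  give a simpler proof of their three main theorems.

  The proof rests on one rectangle of hom-categories. Its two squares
  express the axioms of a calibration, while its outer boundary
  detects cartesian cells; so the theorems come down to pasting and
  cancelling pullbacks. For polynomials, a single adjunction replaces
  Street's results on bipullbacks of spans. We also check that the
  resulting coherence cells are those of Gambino--Kock.
\end{abstract}

\maketitle

\section{Introduction}

To compose two spans, one takes a pullback; to see that this
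composition is associative, one pastes pullbacks together. The theme
of this paper is that some recent results on generalised spans need
little more than the second of these remarks.

The results are those of Buckley and Garner~\cite{BG}. They start
from a \emph{co-crossed} double category $\C$, in which horizontal
arrows have cartesian lifts along vertical ones, compatibly with
horizontal composition. From it they build a distributive law, whose
composite is the \emph{double category of corners} $\Cnr\,\C$. The
construction goes back to Weber~\cite{Weber} in the strict and split
case, and \v{S}t\v{e}p\'an~\cite{Stepan} formed categories of corners
without splitness. For ordinary spans, a closely related distributive
law appears in work of von Glehn~\cite{vG}.

The co-crossed double categories in their three main theorems have a
common form. An identity-on-objects functor, or pseudofunctor,
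$J \colon \A \to \M$ determines a double category $\HH J$ with the
arrows of $\A$ vertically and those of $\M$ horizontally. For the free
functor into the Kleisli category of a monad $\TT$ on $\E$, this is
the \emph{horizontal Kleisli double category} $\KK$. The first theorem
concerns Burroni's $\TT$-spans~\cite{Burroni}:

\begin{Thm*}
  For a monad $\TT$ on a category $\E$, the double category $\KK$ is
  co-crossed if and only if $\E$ has pullbacks and $\TT$ is cartesian.
  Its double category of corners is then the double category of
  $\TT$-spans.
\end{Thm*}

\noindent (See Theorem~\ref{thm:monads}.) The second concerns the
calibrations of B\'enabou~\cite{Benabou}, and the third their
bicategorical counterparts, due to Street~\cite{Street}:

\begin{Thm*}
  For an identity-on-objects functor $J$ between categories, $\HH J$
  is co-crossed if and only if $J$ is a calibration.
\end{Thm*}

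\begin{Thm*}
  If $\E$ is locally cartesian closed, then
  $(-)_* \colon \E \to \Span(\E)$ is a calibration, and
  $\Cnr(\HH((-)_*))$ is equivalent to the double category $\Poly(\E)$
  of polynomials.
\end{Thm*}

\noindent (See Theorems~\ref{thm:calibrations} and~\ref{thm:poly}.)
In~\cite{BG}, these are proved by separate analyses of cartesian
cells, and the third draws on Propositions~5.2, 5.4 and~7.1
of~\cite{Street}. We obtain all three from one diagram. Write $p_*$
for $Jp$. An invertible $2$-cell $\theta$ as to the left below yields,
for each object $v$, the rectangle to the right:
\begin{equation}\label{eq:rect}
  \begin{tikzcd}
    w \arrow{r}{\tilde n} \arrow[swap]{d}{\tilde p_*}
      \arrow[phantom]{dr}{\theta} & x \arrow{d}{p_*} \\
    y \arrow[swap]{r}{n} & z
  \end{tikzcd}
  \qquad\qquad
  \begin{tikzcd}
    \A(v,w) \arrow{r}{J} \arrow[swap]{d}{\tilde p} &
    \M(v,w) \arrow{r}{\tilde n} \arrow{d}{\tilde p_*} &
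    \M(v,x) \arrow{d}{p_*} \\
    \A(v,y) \arrow[swap]{r}{J} &
    \M(v,y) \arrow[swap]{r}{n} &
    \M(v,z)\rlap{ .}
  \end{tikzcd}
\end{equation}
When $\M$ is a category, the two axioms for a calibration ask that the
two squares be pullbacks, while $\theta$ is cartesian just when the
outer rectangle is one. Half of the second theorem is thus the pasting
lemma, and the other half is two-out-of-three for bijections. For a
Kleisli category, \eqref{eq:rect} is represented by a rectangle in
$\E$, from which we read off the first theorem. For spans, the
right-hand square is a bipullback because of the adjunction
$\Sigma_u\Delta_g \dashv \Pi_g\Delta_u$. None of the results
of~\cite{Street} is needed.

Several ingredients are borrowed. The equivalence between cartesianness
of $\TT$ and the calibration axioms for $\E \to \E_\TT$ is essentially
in Bourn~\cite[\S2]{Bourn}. The auxiliary lift in the proof of
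Theorem~\ref{thm:calibrations}, and the two test arrows in that of
Theorem~\ref{thm:monads}, already occur in~\cite{BG}. The idea of
viewing a polynomial as a span of spans, composed by dependent
products, is Street's. What we add is the reduction
to~\eqref{eq:rect}, and a short proof that the corners agree with
$\Poly(\E)$ on cells and coherence data, a check which~\cite{BG} omits.

We should be clear about scope. Our construction of the distributive
law follows the argument indicated in~\cite[Proposition~6.3]{BG}; we
include it, with each axiom verified, so that no result of that paper
need be assumed. We do not revisit its examples of factorisation
systems, relations and modules.

\textbf{Overview}. Section~\ref{sec:corners} constructs the double
category of corners. Section~\ref{sec:calibrations} studies the
rectangle and proves the second theorem.
Sections~\ref{sec:tspans} and~\ref{sec:poly} deduce the first and the
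third.

\textbf{AI Use}. This paper was written by Claude, an AI model. Its
proofs have not been checked by a proof assistant.

\section{Distributive laws from co-crossed double categories}
\label{sec:corners}

In this section we fix our notation, and construct the double category
which appears in the statements above.

\subsection{Cartesian cells}
Our double categories are the weak ones of~\cite{GP}. Such a $\C$ has
a category $\C_0$ of objects and vertical arrows, and a category
$\C_1$ of horizontal arrows and cells. A cell $\theta \colon u \to u'$
has top $u$, bottom $u'$, left edge $\dom\,\theta$ and right edge
$\cod\,\theta$. We write composition in $\C_1$ as
$\theta' \cdot \theta$, with identities $1$. We write horizontal
composition by juxtaposition, in the order of function composition,
with identities $\id$ and constraints
$\alpha \colon u(vw) \to (uv)w$, $\lambda \colon u \to \id\,u$ and
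$\rho \colon u\,\id \to u$. \emph{Cartesian} always means cartesian
for $\cod \colon \C_1 \to \C_0$.

\begin{definition}
  $\C$ is \emph{co-crossed} if $\cod$ is a fibration, each horizontal
  identity cell $\id_f$ is cartesian, and horizontal composites of
  cartesian cells are cartesian.
\end{definition}

In this case we choose a cartesian lift of each horizontal $u$ at each
vertical $f$ with the same codomain, and denote all of these lifts by
$\dg$:
\[
  \begin{tikzcd}
    \cdot \arrow{r}{f^*u} \arrow[swap]{d}{f_u}
      \arrow[phantom]{dr}{\dg} & a \arrow{d}{f} \\
    c \arrow[swap]{r}{u} & b\rlap{ .}
  \end{tikzcd}
\]
As in any fibration, a cartesian $\theta$ can be \emph{cancelled} from
an equation $\theta \cdot \chi = \theta \cdot \chi'$ in which $\chi$
and $\chi'$ have the same right edge. Moreover, if $\theta$ and
$\theta'$ are cartesian with the same bottom and right edge, there is
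a unique \emph{comparison} $\chi$ with identity right edge and
$\theta' \cdot \chi = \theta$, and it is invertible.

\begin{definition}
  A \emph{corner} $(u,f)$ from $a$ to $b$, with \emph{apex} $x$,
  comprises a horizontal $u \colon x \to a$ and a vertical
  $f \colon x \to b$. A \emph{morphism} $(u,f) \to (u',f')$ comprises
  a cell $\theta \colon u \to u'$ and a vertical $r$ with
  $rf = f' \circ \dom\,\theta$. Its \emph{apex map} is $\dom\,\theta$,
  and its \emph{outer edges} are $\cod\,\theta$ and $r$. If these are
  identities, we call it \emph{globular} and name it by $\theta$.
\end{definition}

\subsection{The distributive law}
Let $\Sq(\C_0)$ be the double category of commuting squares in $\C_0$,
and $\C^{\mathrm{hop}}$ the horizontal opposite of $\C$. Both are
pseudomonads on $\C_0$ in $\Span(\Cat)$, and a \emph{distributive law}
of the first over the second is a pseudo-distributive law in the sense
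of~\cite{Marmolejo}. We use the presentation by five axioms due to
Walker~\cite{Walker}, which is written out for double categories
in~\cite[\S3.2]{BG}. As cells of $\Sq(\C_0)$ are determined by their
boundaries, it comes to the following.

Consider the category of pairs $(f,u)$ with a common codomain, where a
morphism $(s,\beta) \colon (f,u) \to (f',u')$ is a vertical $s$ and a
cell $\beta \colon u \to u'$ with $f's = \cod\,\beta \circ f$. We
require a functor $\delta$ sending $(f,u)$ to a corner $(f^*u,f_u)$,
and $(s,\beta)$ to a morphism with outer edges $s$ and $\dom\,\beta$;
and natural globular isomorphisms
\begin{align*}
  \omega_1 &\colon (u,1) \to \delta(1,u), &
  \omega_3 &\colon (f^*g^*u,\ g_u f_{g^*u}) \to \delta(gf,u), \\
  \omega_2 &\colon \delta(f,\id) \to (\id,f), &
  \omega_4 &\colon \delta(f,uv) \to
    \bigl((f^*u)(f_u^*v),\ (f_u)_v\bigr).
\end{align*}
If $\beta$ has identity right edge, write $f^*\beta$ for the cell of
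$\delta(1,\beta)$. If $\omega \colon (t,k) \to (t',k')$ is globular,
write $\bar\omega \colon t(k^*w) \to t'(k'^*w)$ for the horizontal
composite of $\omega$ with the cell of $\delta(\dom\,\omega,1_w)$. The
axioms are the following equations in $\C_1$:
\begin{align*}
  \omega_3 \cdot f^*\omega_1 &= 1
    && \text{out of } f^*u, \tag{W1}\\
  \bar\omega_2 \cdot \omega_4 \cdot f^*\lambda &= \lambda
    && \text{out of } f^*u, \tag{W2}\\
  \omega_3 \cdot f^*\omega_3 &= \omega_3 \cdot \omega_3
    && \text{out of } f^*g^*h^*u, \tag{W3}\\
  \bar\omega_4 \cdot \omega_4 \cdot f^*\alpha
    &= \alpha \cdot (1\omega_4) \cdot \omega_4
    && \text{out of } f^*(u(vw)), \tag{W4}\\
  \bar\omega_3 \cdot (1\omega_3) \cdot \omega_4 \cdot f^*\omega_4
    &= \omega_4 \cdot \omega_3
    && \text{out of } f^*g^*(uv). \tag{W5}
\end{align*}

\begin{proposition}
  If $\C$ is co-crossed, then the top and left edges of its chosen
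  lifts underlie a distributive law of $\Sq(\C_0)$ over
  $\C^{\mathrm{hop}}$.
\end{proposition}

\begin{proof}
  The cell of $\delta(s,\beta)$ is the unique $\chi$ with right edge
  $s$ and $\dg \cdot \chi = \beta \cdot \dg$. The $\omega_i$ are the
  comparisons determined by
  \[
    \dg \cdot \omega_1 = 1, \qquad
    \id_f \cdot \omega_2 = \dg, \qquad
    \dg \cdot \omega_3 = \dg \cdot \dg, \qquad
    (\dg\dg) \cdot \omega_4 = \dg;
  \]
  the second and fourth exist because $\C$ is co-crossed. Taking left
  edges in these equations shows that we have morphisms of corners.
  Functoriality of $\delta$ and naturality of each $\omega_i$ follow
  by cancelling the leftmost cell in its defining equation. By
  interchange, $\theta' \cdot \omega = \theta$ implies
  $(\theta'\dg) \cdot \bar\omega = \theta\dg$. Hence
  \begin{align*}
    & \dg \cdot \omega_3 \cdot f^*\omega_1
      = \dg \cdot \dg \cdot f^*\omega_1
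      = \dg \cdot \omega_1 \cdot \dg = \dg, \\
    & (\id_f\dg) \cdot \bar\omega_2 \cdot \omega_4 \cdot f^*\lambda
      = \dg \cdot f^*\lambda = \lambda \cdot \dg
      = (\id_f\dg) \cdot \lambda, \\
    & \dg \cdot \omega_3 \cdot f^*\omega_3
      = \dg \cdot \omega_3 \cdot \dg = \dg \cdot \dg \cdot \dg
      = \dg \cdot \omega_3 \cdot \omega_3, \\
    & ((\dg\dg)\dg) \cdot \bar\omega_4 \cdot \omega_4 \cdot f^*\alpha
      = \dg \cdot f^*\alpha = \alpha \cdot \dg
      = ((\dg\dg)\dg) \cdot \alpha \cdot (1\omega_4) \cdot \omega_4, \\
    & (\dg\dg) \cdot \bar\omega_3 \cdot (1\omega_3) \cdot \omega_4
        \cdot f^*\omega_4
      = (\dg\dg) \cdot (\dg\dg) \cdot \omega_4 \cdot f^*\omega_4
      = \dg \cdot \dg = (\dg\dg) \cdot \omega_4 \cdot \omega_3.
  \end{align*}
  Cancelling the leftmost cell in each line gives (W1)--(W5).
\end{proof}

\subsection{The composite}\label{sec:composite}
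A pseudo-distributive law has a composite
pseudomonad~\cite[\S5]{Marmolejo}, which in our case is the
\emph{double category of corners} $\Cnr\,\C$. Its vertical category is
$\C_0$, its horizontal arrows and cells are the corners and their
morphisms, and its horizontal identities are the corners $(\id,1)$.
The composite of $P = (u,f)$ followed by $Q = (v,g)$ is
\[
  P \then Q = \bigl(u(f^*v),\ g f_v\bigr),
\]
and cells compose in the same way, using $\delta$ on morphisms. For
$R = (w,h)$, the associator
$P \then (Q \then R) \to (P \then Q) \then R$ applies $\omega_4$ at
$(f,v,g^*w)$ and then $\omega_3$ at $(f_v,g,w)$. The unit constraints
$P \to \id \then P$ and $P \then \id \to P$ apply $\omega_1$ and
$\omega_2$. All three also involve constraints of $\C$, but these do
not affect apex maps.

\section{Calibrations}\label{sec:calibrations}

We now come to the heart of the argument. Throughout,
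$J \colon \A \to \M$ is an identity-on-objects pseudofunctor from a
category to a bicategory. We use freely that bipullbacks paste, and
that a pullback in $\Cat$ along an isofibration is a
bipullback~\cite{JS}.

\begin{definition}
  The double category $\HH J$ has vertical category $\A$, and the
  $1$-cells of $\M$ as horizontal arrows. A cell with top $\tilde n$,
  bottom $n$, left edge $\tilde p$ and right edge $p$ is a $2$-cell
  $\theta \colon n\tilde p_* \To p_*\tilde n$, and cells compose by
  pasting. We call $\theta$ a \emph{bipullback cell} if it is
  invertible and the right square of~\eqref{eq:rect} is a bipullback
  for every $v$.
\end{definition}

A functor $F \colon \X \to \Y$ is a \emph{groupoid fibration} if the
square $F \circ \cod = \cod \circ F^{\mathbf 2}$ is a bipullback.
Passing to fibres of $\cod$, such an $F$ induces equivalences
$\X/h \to \Y/Fh$. The following is~\cite[Definition~9.2]{BG}.

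\begin{definition}
  $J$ is a \emph{calibration} if:
  \begin{enumerate}[label=(C\arabic*),itemsep=0em]
  \item the left square of~\eqref{eq:rect} is a bipullback for all
    $\tilde p$ and $v$;
  \item each functor $\M(v,p_*)$ is a groupoid fibration;
  \item each $n$ and $p$ with a common codomain are the bottom and
    right edge of a bipullback cell.
  \end{enumerate}
\end{definition}

If $\M$ is a category, then (C2) is vacuous and the bipullbacks are
pullbacks. Conditions (C1) and (C3) are then left cancellability and
pullback stability, and we have exactly the categorical calibrations
of~\cite[Definition~8.1]{BG}.

\begin{lemma}\label{lem:cartesian}
  A cell $\theta$ of $\HH J$ is cartesian if and only if, for each
  $h \in \M(v,x)$, pasting with $\theta$ gives a bijection
  \[
    \theta_h \colon
    \{(s \in \A(v,w),\ \tilde n s_* \To h)\} \longrightarrow
    \{(q \in \A(v,y),\ n q_* \To p_* h)\}.
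  \]
  When $\M$ is a category, this says that the outer rectangle
  of~\eqref{eq:rect} is a pullback for all $v$.
\end{lemma}

\begin{proof}
  For $h = r_*m$, the domain of $\theta_h$ is the set of cells
  $m \to \tilde n$ with right edge $r$, and its codomain is that of
  cells $m \to n$ with right edge $pr$. So $\theta$ is cartesian just
  when these $\theta_h$ are bijective; and every $h$ is isomorphic to
  $1_*h$. When $\M$ is a category, $\theta_h$ is the map from the
  fibre of the top row over $h$ to the fibre of the bottom row over
  $p_*h$.
\end{proof}

\begin{proposition}\label{prop:paste}
  If $J$ is a calibration, then $\HH J$ is co-crossed, and its
  cartesian cells are the bipullback cells.
\end{proposition}

\begin{proof}
  Let $\theta$ be a bipullback cell. By (C1) and pasting, the outer
  rectangle of~\eqref{eq:rect} is a bipullback. The domain of
  $\theta_h$ is the pullback of the isofibration
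  $\M(v,x)/h \to \M(v,x)$ along the top row; pasting again, it is the
  bipullback of $\M(v,x)/h \to \M(v,z)$ along the bottom row. By (C2),
  we may replace this last functor by the isofibration
  $\M(v,z)/p_*h \to \M(v,z)$, whose pullback along the bottom row is
  the codomain of $\theta_h$. So $\theta_h$ is an equivalence of
  discrete categories, and $\theta$ is cartesian.

  By (C3), $\cod$ is therefore a fibration. Any cartesian cell differs
  from a bipullback cell by an invertible comparison, and so is one
  itself. Finally, bipullback cells include the horizontal identities
  and paste horizontally.
\end{proof}

\begin{theorem}\label{thm:calibrations}
  An identity-on-objects functor $J \colon \A \to \M$ between
  categories is a calibration if and only if $\HH J$ is co-crossed.
\end{theorem}

\begin{proof}
  One direction is Proposition~\ref{prop:paste}; so let $\HH J$ be
  co-crossed. For a horizontal identity cell, the outer rectangle
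  of~\eqref{eq:rect} is its left square, whence (C1) by
  Lemma~\ref{lem:cartesian}.

  For (C3), let $\theta$ be a cartesian lift of $n$ at $p$, and let
  $m \in \M(v,y)$. Take a cartesian lift $\theta'$ of $m$ at
  $\tilde p$, with top $\tilde m$ and left edge $k$, and consider
  \[
    \{s \text{ in } \A : ks = 1_v\}
    \xrightarrow{\ s \mapsto \tilde m s_*\ }
    \{h : \tilde p_* h = m\}
    \xrightarrow{\ h \mapsto \tilde n h\ }
    \{h : p_* h = nm\}.
  \]
  The first map and the composite are the maps on fibres over $1_v$ in
  the outer rectangles of the cartesian cells $\theta'$ and
  $\theta\theta'$. Both are thus bijective, and hence so is the second
  map. As $m$ was arbitrary, the right square of~\eqref{eq:rect} is a
  pullback.
\end{proof}

\section{First example: \texorpdfstring{$\TT$}{T}-spans}
\label{sec:tspans}

Let $\TT = (T,\eta,\mu)$ be a monad on $\E$, with free functor
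$F_\TT \colon \E \to \E_\TT$, so that $\KK = \HH(F_\TT)$. Recall that
$\TT$ is \emph{cartesian} if $T$ preserves pullbacks and the
naturality squares of $\eta$ and $\mu$ are pullbacks.

\begin{definition}[\cite{Burroni,Leinster}]
  Suppose $\E$ has pullbacks and $\TT$ is cartesian. The double
  category of \emph{$\TT$-spans} has vertical category $\E$,
  horizontal arrows the spans
  $u \colon Ta \leftarrow x \to b \colon f$, and cells the maps of
  apices commuting with the legs. Its identities are the spans
  $(\eta_a,1)$. The composite of $(u,f)$ with
  $v \colon Tb \leftarrow y \to c \colon g$ has apex
  $Tx \times_{Tb} y$ and legs $\mu \circ Tu \circ \pi_1$ and $g\pi_2$;
  cells compose by functoriality of pullback.

  Both bracketings of a triple composite, with apices $x,y,z$, project
  to $Tx$, $Ty$ and $z$, and the associator is the unique isomorphism
  commuting with these projections. The unit constraints are the
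  inverse of $\pi_2 \colon Ta \times_{Ta} x \to x$, and the map
  $Tx \times_{Tb} b \to x$ through which $\pi_1$ factors via $\eta_x$.
\end{definition}

\begin{theorem}\label{thm:monads}
  $\KK$ is co-crossed if and only if $\E$ has pullbacks and $\TT$ is
  cartesian. In this case, $\Cnr\,\KK$ is the double category of
  $\TT$-spans.
\end{theorem}

\begin{proof}
  For $J = F_\TT$, the rectangle~\eqref{eq:rect} is the image under
  $\E(v,-)$ of
  \[
    \begin{tikzcd}[column sep=4em]
      w \arrow{r}{\eta} \arrow[swap]{d}{\tilde p} &
      Tw \arrow{r}{\mu \circ T\tilde n} \arrow{d}{T\tilde p} &
      Tx \arrow{d}{Tp} \\
      y \arrow[swap]{r}{\eta} &
      Ty \arrow[swap]{r}{\mu \circ Tn} & Tz\rlap{ ,}
    \end{tikzcd}
  \]
  whose rows compose to $\tilde n$ and $n$. So (C1) says that $\eta$
  is cartesian, and the cartesian cells are those for which the outer
  rectangle is a pullback in $\E$.

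  Suppose $\E$ has pullbacks and $\TT$ is cartesian. Given $n$ and
  $p$, take the outer rectangle to be a pullback. The right square is
  its image under $T$ pasted with a naturality square of $\mu$, and so
  is a pullback too. Thus (C3) holds, and $\KK$ is co-crossed.

  Conversely, suppose $\KK$ is co-crossed. By
  Theorem~\ref{thm:calibrations} and Proposition~\ref{prop:paste},
  $\eta$ is cartesian, and the right square is a pullback whenever the
  outer rectangle is. Taking $n$, $\tilde n$ to be the identities of
  $Tz$, $Tx$ and $\tilde p = Tp$ shows that $\mu$ is cartesian. Now
  take a cartesian lift of $n = \eta_z g$, for any $g \colon y \to z$.
  As $\eta$ is cartesian, $\tilde n = \eta_x\tilde g$, where
  $(\tilde g,\tilde p)$ is a pullback of $g$ and $p$; and the right
  square is the image of this pullback under $T$. So pullbacks exist
  and $T$ preserves them.

  Corners in $\KK$ are $\TT$-spans, and the lift of $v$ at $f$ is the
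  pullback $Tx \times_{Tb} y$. So the cells, identities and composites
  of Section~\ref{sec:composite} are those of $\TT$-spans, and the
  defining equations of $\omega_1$ and $\omega_2$ give the unit
  constraints. In the associator, $\omega_4$ is a globular morphism of
  corners, so commutes with the maps to $Tx$ and to the apex of
  $Q \then R$. Likewise, $\omega_3$ commutes with the maps to $z$ and
  to $T$ of the apex of $P \then Q$. Thus both commute with all three
  projections, and the associators agree.
\end{proof}

\section{Second example: polynomials}\label{sec:poly}

In this last section, $\E$ is locally cartesian closed, with the usual
adjoints $\Sigma_f \dashv \Delta_f \dashv \Pi_f$ between its slices.
We first exhibit the calibration, and then identify its corners.

\subsection{The calibration}
Let $\M = \Span(\E)$ and $p_* = (1,p)$. We choose pullbacks along
identities so that composing with $p_*$ sends a span $(h_0,h_1)$ to
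$(h_0,ph_1)$; other choices give isomorphic bicategories.

\begin{proposition}\label{prop:spans}
  The pseudofunctor $(-)_* \colon \E \to \Span(\E)$ is a calibration.
\end{proposition}

\begin{proof}
  The functor $\M(v,p_*)$ is a discrete fibration, whose fibre over
  $(h_0,h_1)$ is the set of lifts of $h_1$ through $p$. This gives
  (C2), since for a discrete fibration the square defining groupoid
  fibrations is a pullback along the isofibration $\cod$. It also
  shows that all the vertical maps in~\eqref{eq:rect} are discrete
  fibrations. By lifting its isomorphism, we may make either square
  commute strictly; it is then a pullback, and so a bipullback, as
  soon as it is bijective on fibres.

  For (C1), the fibres over $r$ and over $r_* = (1,r)$ are both the
  set of lifts of $r$.

  For (C3), let $n$ be a span
  $g \colon D \leftarrow C \to K \colon u$, and let
  $t \colon B \to K$. Let $\tilde t \colon M \to D$ be
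  $\Pi_g\Delta_u t$, let $e \colon M \times_D C \to B$ be the counit
  of $\Sigma_u\Delta_g \dashv \Pi_g\Delta_u$ at $t$, and let
  $\tilde n$ be the span $(\pi_1,e)$. Then
  $n\tilde t_* = t_*\tilde n$. Over a span with right leg
  $d \colon Z \to D$, the map on fibres sends a lift $k$ of $d$
  through $\tilde t$ to the lift $e \circ (k \times_D C)$ of
  $Z \times_D C \to K$ through $t$. This is the adjunction bijection.
\end{proof}

By Proposition~\ref{prop:paste}, $\HH((-)_*)$ is co-crossed, and we
take the cells just constructed as its chosen lifts.

\subsection{The double category of polynomials}
Following~\cite{GK}, we use the internal language of $\E$: elements
are generalised elements, and $A_b$ is the fibre of $A$ over $b$. For
example, the elements of $M$ above are pairs $(d,\beta)$ with
$\beta \colon C_d \to B$ over $K$, and $e$ is evaluation.

For any category $\X$, let $\Sl(\X)$ be the strict double category
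with vertical category $\X$, whose horizontal arrows are functors
$\X/a \to \X/b$, and whose cells with vertical edges $p$ and $r$ are
natural transformations $\Sigma_r F \To F'\Sigma_p$.

\begin{definition}[{\cite[\S\S1--3]{GK}}]\label{def:poly}
  The double category $\Poly(\E)$ has vertical category $\E$. Its
  horizontal arrows are the \emph{polynomials}
  \[
    P = (I \xleftarrow{\ s\ } A \xrightarrow{\ f\ } B
      \xrightarrow{\ t\ } K).
  \]
  A cell $P \to P'$ with vertical edges $p$ and $r$ comprises
  $q \colon B \to B'$ with $t'q = rt$, and a family
  $\kappa_b \colon A'_{qb} \to A_b$ with $ps\kappa_b = s'$; such cells
  compose vertically by composing their components. The horizontal
  identities are $(1,1,1)$, and the composite of $P$ with
  $Q = (K \leftarrow C \to D \to L)$ is
  \[
    P \then Q =
    \bigl(I \leftarrow (M \times_D C) \times_B A \to M \to L\bigr).
  \]
  The \emph{extension} of $P$ is the functor
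  $\hat P = \Sigma_t\Pi_f\Delta_s$; so an element of $\hat PX$ is a
  pair $(b,x)$ with $x \colon A_b \to X$ over $I$. The extension of a
  cell, and the canonical isomorphisms
  $\widehat{P \then Q} \cong \hat Q\hat P$ and $\widehat{\id} \cong 1$,
  are respectively
  \begin{equation}\label{eq:ext}
    (b,x) \mapsto (qb,\ x\kappa_b), \qquad
    ((d,\beta),x) \mapsto \bigl(d,\ c \mapsto (\beta c,x(c,-))\bigr),
    \qquad (i,x) \mapsto x(i).
  \end{equation}
  Horizontal composition of cells and the coherence cells are defined
  by transport: they are those for which~\eqref{eq:ext} makes
  extension a pseudo double functor into $\Sl(\E)$.
\end{definition}

There is at most one such structure, because a cell is determined by
its extension: take $X = A$, and $x$ the inclusion of $A_b$. So it will
be enough to find a pseudo double functor of this kind on the double
category of corners. We get one by letting corners act on themselves.

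\begin{lemma}\label{lem:action}
  Let $\C$ be co-crossed. There is a pseudo double functor
  $\Cnr\,\C \to \Sl(\C_0)$, the identity on $\C_0$, which sends
  $P = (u,g)$ to $\hat P \colon \xi \mapsto g\xi_u$. It acts on cells
  by the apex maps of $\delta$, and its constraints
  $\widehat{P \then Q}\,\xi \to \hat Q\hat P\xi$ and
  $\widehat{\id}\,\xi \to \xi$ are
  $\dom\,\omega_3 \circ \dom\,\omega_4$ and $\dom\,\omega_2$.
\end{lemma}

\begin{proof}
  Let $R$ be any corner with vertical leg $\xi$, such as $(\id,\xi)$.
  Then $\hat P\xi$ is the vertical leg of $R \then P$, and the stated
  constraints are the apex maps of $\alpha_{R,P,Q}$ and $\rho_R$. By
  Section~\ref{sec:composite}, these depend on $R$ only through $\xi$.
  Likewise, the apex map of a horizontal composite of cells depends on
  the first cell only through its square of vertical legs. So the
  required functoriality and naturality are those of composition,
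  $\alpha$ and $\rho$ in $\Cnr\,\C$, read on apices. In the same way,
  the associativity axiom is the pentagon for $(R,P,Q,S)$, and the
  unit axioms are the unit triangles for $(R,\id,P)$ and $(R,P,\id)$.
\end{proof}

\begin{theorem}\label{thm:poly}
  If $\E$ is locally cartesian closed, then $(-)_*$ is a calibration,
  and there is an identity-on-objects equivalence
  $\Cnr(\HH((-)_*)) \simeq \Poly(\E)$.
\end{theorem}

\begin{proof}
  The first claim is Proposition~\ref{prop:spans}. For the second, we
  show that the two sides coincide when built from the same pullbacks
  and dependent products.

  A corner is a span $B \leftarrow A \to I$ with a map $B \to K$, that
  is, a polynomial. A cell of $\HH((-)_*)$ with left edge $q$ is a map
  of spans $B \times_{B'} A' \to A$, that is, a family $\kappa_b$ as
  in Definition~\ref{def:poly}; and pasting composes these components.
  By our choice of lifts, identities and composites of horizontal
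  arrows also agree, and the $\hat P$ of Lemma~\ref{lem:action} is the
  extension of $P$. It remains to see that the maps in that lemma are
  those of~\eqref{eq:ext}.

  Each is computed by factoring through a chosen lift. Let $\chi$ be a
  cell from a span $Z \leftarrow N \xrightarrow{\sigma} B$ to the span
  $n$, with right edge $t$, left edge $d$ and components
  $\chi_z \colon C_{dz} \to N_z$. The chosen lift of $n$ at $t$ has
  identity components, so the factorisation of $\chi$ through it has
  components $\chi_z$. As these commute with the right legs $e$ and
  $\sigma$, its left edge is
  \[
    z \mapsto (dz,\ \sigma\chi_z).
  \]
  Applied to $\kappa \cdot \dg$, this formula gives
  $(b,x) \mapsto (qb,x\kappa_b)$. Applied to $\id_\xi$, it shows that
  $\dom\,\omega_2^{-1}$ is inverse to $(i,x) \mapsto x(i)$. Finally,
  the apex lying between $\omega_4$ and $\omega_3$ has elements
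  $((d,\beta),y)$, where $y \colon C_d \to \hat PX$ has the form
  $c \mapsto (\beta c,x_c)$. Applying the formula to $\dg\dg$ and to
  $\dg \cdot \dg$, we find that $\dom\,\omega_4^{-1}$ and
  $\dom\,\omega_3$ send this element to
  \[
    \bigl((d,\beta),\ (c,a) \mapsto x_c(a)\bigr)
    \qquad\text{and}\qquad (d,y).
  \]
  So $\dom\,\omega_3 \circ \dom\,\omega_4$ is the middle map
  of~\eqref{eq:ext}, as required.
\end{proof}

\end{document}
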